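\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\br}{\bar\rho}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Diffusion waves in a model of vasculogenesis]
{A short proof of the stability of diffusion waves for a hyperbolic-parabolic model of vasculogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Liu, Peng and Wang on a hyperbolic-parabolic model of vasculogenesis in $\R^3$: small perturbations of a stable constant state exist globally and approach linear diffusion waves in $L^q$, $2\le q\le\infty$, faster than these waves decay. Apart from the physical energy, the proof uses one energy inequality at the top order and two scalar differential inequalities at low frequency. It needs no eigenvalues, Green matrix or dyadic decomposition, and it requires smallness only in $H^3$.
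\end{abstract}

\maketitle

\section{Introduction}

We study the system
\begin{equation}\label{HPV}
\left\{\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P(\rho)=\mu\rho\nabla\phi-\alpha\rho u,\\
&\pa_t\phi=D\Delta\phi+a\rho-b\phi,
\end{aligned}\right.
\end{equation}
for $x\in\R^3$ and $t>0$. Gamba et al.\ \cite{Gamba} introduced it to describe how endothelial cells assemble into a vascular network. The cells have density $\rho$ and velocity $u$. They feel a pressure $P$, a friction against the substrate, and the attraction of a chemical of concentration $\phi$ which they secrete. The constants $\mu,\alpha,D,a,b$ are positive. We prescribe data
\begin{equation}\label{data}
[\rho,u,\phi]|_{t=0}=[\rho_0,u_0,\phi_0]
\end{equation}
near a constant state $[\br,0,\bar\phi]$, where $\br>0$ and $\bar\phi=\frac ab\br$. Throughout, $P$ is smooth near $\br$ and satisfies the stability condition of \cite{KGP},
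\begin{equation}\label{pressure}
\sigma:=\frac{bP'(\br)-a\mu\br}{b\alpha}>0.
\end{equation}

Di Russo and Sepe \cite{DS} obtained global solutions and decay rates when $\br$ is small. Liu, Peng and Wang \cite{LPW} replaced this restriction by \eqref{pressure} and identified the large-time profile. Their proof expands the eigenvalues and eigenprojections of the linearized system, and then compares the nonlinear solution with the linearized one through a sequence of energy and Duhamel estimates. Chen, Wang and Wu \cite{CWW}, also by spectral analysis, obtained decay rates for all derivatives and proved instability when $\sigma<0$. Crin-Barat, He and Shou \cite{CHS} proved global existence and decay in critical Besov spaces by Littlewood--Paley theory. The decay theorems of \cite{CWW,CHS} concern convergence to the constant state. For the faster convergence to the profile we know of no proof other than that of \cite{LPW}. Related results on damped hyperbolic systems without chemotaxis are obtained from Green functions in \cite{BHN,YY}.

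The profile is predicted by Darcy's law, as in the work of Hsiao and Liu \cite{HL}. If inertia is neglected and the last equation of \eqref{HPV} is replaced by $b\phi=a\rho$, then $\rho u=-\sigma\nabla\rho$ to first order, and the density solves a heat equation. This leads to the diffusion waves
\begin{equation}\label{wave}
\tilde\rho=e^{\sigma t\Delta}(\rho_0-\br),\qquad
\tilde u=-\frac{\sigma}{\br}\nabla\tilde\rho,\qquad
\tilde\phi=\frac ab\tilde\rho.
\end{equation}
Our purpose is to justify this prediction by an elementary argument. Write
\[
n=\rho-\br,\qquad \psi=\phi-\bar\phi,\qquad U=[n,u,\psi,\nabla\psi],
\]
and let a subscript $0$ denote initial values.

\begin{theorem}\label{main}
Assume \eqref{pressure}.

{\rm(i)} For every integer $N\ge3$ there are $\epsilon,C_0>0$ such that, if $U_0\in H^N$ and $\|U_0\|_{H^3}\le\epsilon$, then \eqref{HPV}--\eqref{data} has a unique global solution with $U\in C([0,\infty);H^N)$, and
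\begin{equation}\label{bound}
\|U(t)\|_{H^N}^2\le C_0\|U_0\|_{H^N}^2,\qquad t\ge0.
\end{equation}

{\rm(ii)} There are $\epsilon_1,C>0$ with the following property. If $\|U_0\|_{H^3}\le\epsilon_1$ and
\[
I_0:=\|U_0\|_{H^4}+\|[n_0,u_0,\psi_0]\|_{L^1}<\infty,
\]
then for all $t\ge0$ and $2\le q\le\infty$, with $C_1=CI_0(1+I_0)$,
\begin{align}
\|[n,\psi]\|_{L^q}&\le C_1(1+t)^{-\frac32+\frac3{2q}},&
\|u\|_{L^q}&\le C_1(1+t)^{-2+\frac3{2q}},\label{decay}\\
\|[n-\tilde\rho,\psi-\tilde\phi]\|_{L^q}&\le C_1(1+t)^{-2+\frac3{2q}},&
\|u-\tilde u\|_{L^q}&\le C_1(1+t)^{-\frac52+\frac3{2q}}.\label{error}
\end{align}
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{LPW}, where $\|U_0\|_{H^N}$ is assumed small in (i) and $I_0$ is assumed small in (ii). (The introduction of the arXiv version of \cite{LPW} prints $P(\br)$ for $P'(\br)$ in the profile; its Section 3 uses \eqref{wave}.) That decay to the constant state does not require small low-frequency norms is known; see \cite{XX} and, for this model, \cite{CHS}.
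\end{remark}

\begin{remark}
The proof never introduces the linearized semigroup. It needs no energy estimate at the orders between $0$ and $N$, no iteration of time weights, and no preliminary decay rates for $\nabla u$ or $\nabla^2\rho$. The case $\alpha=b$, in which two eigenvalues merge at zero frequency, requires no separate treatment. The only tools quoted are local existence and textbook inequalities.
\end{remark}

The argument has two parts. At low frequency, the defects in the two relations $\rho u=-\sigma\nabla\rho$ and $b\phi=a\rho$ are exponentially damped. They satisfy, together with $n-\tilde\rho$, a closed pair of scalar inequalities, which bounds the distance to \eqref{wave} pointwise in frequency. At the top order, one energy inequality controls $\nabla^NU$ by the low frequencies of $\nabla^Nn$. Combined with the physical energy, this inequality gives (i). Combined with the pointwise bound, it gives (ii).

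Several ingredients come from earlier work. The defects are variants of the damped modes of \cite{CD}, which were adapted to \eqref{HPV} in \cite{CHS}; see also \cite{SXZ}. The physical energy appears in \cite{CS}, and the multipliers in our top-order identity are essentially those of \cite{LPW}. The resulting inequality is a damping estimate in the sense of Mascia and Zumbrun \cite{MZ}. It uses a compensating term of Kawashima type \cite{Kawa}, cut off at low frequency as in \cite{GLY}. What we add is the direct pointwise comparison of the nonlinear solution with \eqref{wave}, and the observation that this comparison and the damping estimate yield all the rates at once, through an inequality that is linear in the weighted norm.

Section \ref{sec2} contains the low-frequency estimate. Section \ref{sec3} contains the energy estimates and the proof of Theorem \ref{main}.

\section{Low-frequency decay of the linearized system}\label{sec2}

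\noindent{\bf Notations.} The positive constants $C$ and $\lambda$ may change from line to line. They depend only on $P$, $\br$, the coefficients of \eqref{HPV} and the number of derivatives. We write $f\sim g$ if $\lambda g\le f\le Cg$. The norms of $L^2$ and $H^l$ are $\|\cdot\|$ and $\|\cdot\|_l$. The Fourier transform $\hat f(\xi)$ is unitary, and
\[
k=|\xi|,\qquad \tau=(1+t)^{1/2},\qquad \omega=(1+k\tau)^{-1}\le1.
\]
Both $\tau$ and $\omega$ vary by at most a factor $\sqrt2$ on a time interval $[t/2,t]$. For $k\le1$ and fixed $c,l>0$,
\begin{equation}\label{weights}
k\omega\le\tau^{-1}\le2\omega,\qquad
\min\{t,k^{-2}\}\le4\tau^2\omega^2,\qquad
e^{-ck^2t}\le C_{c,l}\,\omega^l.
\end{equation}
If $y,F\ge0$, $\nu>0$ and $y'+\nu y\le F$, then splitting Gronwall's integral at $t/2$ gives
\begin{equation}\label{ode}
y(t)\le e^{-\nu t/2}\Big(y(0)+\int_0^{t/2}F\,ds\Big)+\min\{t,\nu^{-1}\}\sup_{[t/2,t]}F.
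\end{equation}

\subsection{The system for the momentum}
With $m=\rho u$, system \eqref{HPV} reads
\begin{equation}\label{lin}
\left\{\begin{aligned}
&n_t+\nabla\cdot m=0,\\
&m_t+\alpha m+P'(\br)\nabla n-\mu\br\nabla\psi=Q,\\
&\psi_t-D\Delta\psi+b\psi=an,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{Q}
Q=-\nabla\cdot(\rho u\otimes u)-\big(P'(\rho)-P'(\br)\big)\nabla n+\mu n\nabla\psi.
\end{equation}
In this section $Q$ is regarded as a given source.

\subsection{Error estimates}

\begin{proposition}\label{low}
There is $r\in(0,1]$ with the following property. Let $[n,m,\psi]\in C^1([0,T];H^2)$ solve \eqref{lin}, and suppose that for $k\le r$ and $t\le T$,
\begin{equation}\label{hyp}
|[\hat n_0,\hat m_0,\hat\psi_0]|\le A,\qquad |\hat Q|\le A\tau^{-5/2}\omega^3.
\end{equation}
Then for $t\le T$ and almost every $\xi$ with $k\le r$,
\begin{equation}\label{point}
|\hat{\tilde\rho}|+\tau\big|[\hat{\tilde u},\,\hat n-\hat{\tilde\rho},\,\hat\psi-\hat{\tilde\phi}]\big|
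+\tau^2|\hat m-\br\hat{\tilde u}|\le CA\omega^{7/2}.
\end{equation}
Moreover,
\begin{equation}\label{lowtop}
\int_{k\le r}k^8|\hat n|^2\,d\xi\le CA^2\tau^{-11}.
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
\eta=n-\tilde\rho,\qquad v=m+\sigma\nabla n,\qquad w=\psi-\tfrac abn.
\]
Then $n_t=\sigma\Delta n-\nabla\cdot v$. Since $\alpha\sigma=P'(\br)-a\mu\br/b$, system \eqref{lin} gives
\begin{align*}
\eta_t-\sigma\Delta\eta&=-\nabla\cdot v,\qquad \eta|_{t=0}=0,\\
v_t+\alpha v&=\mu\br\nabla w+\sigma\nabla n_t+Q,\\
w_t+bw&=D\Delta\big(w+\tfrac abn\big)-\tfrac abn_t.
\end{align*}
Fix $\xi$ with $0<k\le1$, and put $z=|\hat v|+|\hat w|$ and $\nu=\frac12\min\{\alpha,b\}$. As $|\hat n_t|\le\sigma k^2|\hat n|+kz$, the last two equations imply
\[
z_t+2\nu z\le C_*\big(kz+k^2|\hat n|\big)+|\hat Q|
\]
for a constant $C_*$. Choose $r\le1$ so that $C_*r\le\nu$, $4C_*r\le\sigma\nu$ and $\sigma r^2\le\nu$. For $k\le r$ we have $|\hat n|\le|\hat\eta|+Ae^{-\sigma k^2t}$, and we arrive at the pair of inequalities
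\begin{equation}\label{pair}
|\hat\eta|_t+\sigma k^2|\hat\eta|\le kz,\qquad
z_t+\nu z\le C_*k^2|\hat\eta|+S.
\end{equation}
Here $S=C_*Ak^2e^{-\sigma k^2t}+A\tau^{-5/2}\omega^3$. By direct integration and by \eqref{weights},
\begin{equation}\label{S}
\int_0^\infty S\,dt\le CA,\qquad S\le CA\tau^{-2}\omega^{7/2}.
\end{equation}

Let $y=|\hat\eta|+2kz/\nu$, so that $y(0)\le CAk$. By \eqref{pair} and the choice of $r$,
\[
y_t\le-\frac\sigma2k^2|\hat\eta|-kz+\frac{2k}\nu S\le-\frac\sigma2k^2y+\frac{2k}\nu S.
\]
Hence \eqref{ode}, \eqref{S} and \eqref{weights} give
\begin{equation}\label{eta}
|\hat\eta|\le y\le CAk\big(e^{-\sigma k^2t/4}+\tau^2\omega^2\cdot\tau^{-2}\omega^{7/2}\big)\le CAk\omega^{11/2}.
\end{equation}
The right side of the second inequality in \eqref{pair} is therefore at most $CA\tau^{-2}\omega^{7/2}$. Since $z(0)\le CA$, another use of \eqref{ode} gives
\begin{equation}\label{z}
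z\le CA\big((1+t)e^{-\nu t/2}+\tau^{-2}\omega^{7/2}\big)\le CA\tau^{-2}\omega^{7/2}.
\end{equation}

Now $\psi-\tilde\phi=w+\frac ab\eta$, $m-\br\tilde u=v-\sigma\nabla\eta$ and $|\hat{\tilde\rho}|\le CA\omega^6$. Thus \eqref{point} follows from \eqref{eta}, \eqref{z} and $k\omega\le\tau^{-1}$. Finally,
\[
k^4|\hat n|\le CA\big(k^4\omega^6+k^5\omega^{11/2}\big)\le CA\big(k^4\omega^6+k^{-1/2}\tau^{-11/2}\big).
\]
By scaling, $\|k^4\omega^6\|_{L^2(\R^3)}=C\tau^{-11/2}$, and $k^{-1/2}$ is square integrable on $\{k\le1\}$. This proves \eqref{lowtop}.
\end{proof}

The number $r$ is fixed from now on.

\section{Large-time behaviour of the nonlinear system}\label{sec3}

\subsection{Global existence}
With $h=h(\rho)=P'(\rho)/\rho$, we write \eqref{HPV} as
\begin{equation}\label{NL}
\left\{\begin{aligned}
&n_t+\nabla\cdot(\rho u)=0,\\
&u_t+u\cdot\nabla u+h\nabla n-\mu\nabla\psi+\alpha u=0,\\
&\psi_t-D\Delta\psi+b\psi=an.
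\end{aligned}\right.
\end{equation}
We quote two standard facts.

\smallskip
\noindent{\it Local existence.} Let $N\ge3$. There is $\delta_0>0$ such that, if $U_0\in H^N$ and $\|U_0\|_3\le\delta_0$, then \eqref{NL} has a unique solution with
\begin{equation}\label{class}
U\in C([0,T];H^N),\qquad \nabla\psi\in L^2(0,T;H^{N+1}),
\end{equation}
where $T>0$ depends only on an upper bound for $\|U_0\|_N$. This is the local theorem for symmetric hyperbolic-parabolic systems \cite[Chapter II]{Kawa}. The hyperbolic unknown is $[n,u]$, with symmetrizer $\operatorname{diag}(h,\rho I)$, and the parabolic unknown is $[\psi,\nabla\psi]$. The equations then give $[n,m,\psi]\in C^1([0,T];H^{N-1})$ and $\psi_t\in L^2(0,T;H^N)$.

\smallskip
\noindent{\it Calculus inequalities.} If $|\beta|+|\gamma|=l$ and $(p,s)=(2,\infty)$ or $(1,2)$, then
\begin{equation}\label{product}
\|\pa^\beta f\,\pa^\gamma g\|_{L^p}\le C\big(\|f\|_{L^s}\|\nabla^lg\|+\|g\|_{L^s}\|\nabla^lf\|\big).
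\end{equation}
If $\Phi$ is smooth near $0$, $\Phi(0)=0$ and $\|f\|_{L^\infty}$ is small, then $\|\nabla^l\Phi(f)\|\le C_\Phi\|\nabla^lf\|$ for $l\ge0$. See \cite[Proposition 2.1]{Majda} and \cite[Chapter 13, \S3]{Taylor}. The case $(1,2)$ of \eqref{product} is just the Cauchy--Schwarz inequality combined with
\begin{equation}\label{interp}
\|\nabla^jf\|\le C\|f\|^{1-j/l}\|\nabla^lf\|^{j/l},\qquad 0\le j\le l.
\end{equation}

\smallskip
Each component of \eqref{Q} is a sum of terms $\Phi(U)\pa_jU_i$ with $\Phi(0)=0$, and $m-\br u=nu$. So for small $\|U\|_{L^\infty}$, for $l\ge1$ and for $(p,s)$ as above,
\begin{equation}\label{nonlin}
\|\nabla^{l-1}Q\|_{L^p}+\|\nabla^l(m-\br u)\|_{L^p}\le C\|U\|_{L^s}\|\nabla^lU\|.
\end{equation}

\begin{lemma}[{\it A priori} estimates]\label{apriori}
Let $N\ge3$. There is $\delta>0$ such that every solution in the class \eqref{class} with $\sup_{[0,T]}\|U\|_3\le\delta$ satisfies
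\begin{equation}\label{L2}
\|U(t)\|\le C\|U_0\|
\end{equation}
and, for an absolutely continuous function $\cE_N(t)\sim\|\nabla^NU(t)\|^2$,
\begin{equation}\label{damp}
\frac d{dt}\cE_N+\lambda\cE_N\le C\int_{k\le r}k^{2N}|\hat n|^2\,d\xi.
\end{equation}
\end{lemma}

\begin{proof}
All constants below are independent of $\delta$ once it is small. By Sobolev's inequality and the first equation of \eqref{NL},
\[
|U|+|\nabla U|+|h-h(\br)|+|\nabla h|+|h_t|\le C\delta.
\]
Condition \eqref{pressure} says exactly that the quadratic form
\begin{equation}\label{form}
h(\br)n^2-2\mu n\psi+\frac{\mu b}a\psi^2
\end{equation}
is positive definite.

\smallskip
\noindent{\bf Step 1. The physical energy.}
Define $\Pi$ by $\Pi''(n)=h(\br+n)$ and $\Pi(0)=\Pi'(0)=0$. Multiply the three equations of \eqref{NL} by $\Pi'(n)-\mu\psi$, $\rho u$ and $\frac\mu a\psi_t$, add, and integrate. Since $\nabla(\Pi'(n)-\mu\psi)=h\nabla n-\mu\nabla\psi$, the flux terms cancel, and
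\[
\frac d{dt}\int\Big\{\frac\rho2|u|^2+\Pi(n)-\mu n\psi+\frac\mu{2a}\big(b\psi^2+D|\nabla\psi|^2\big)\Big\}dx
=-\int\Big\{\alpha\rho|u|^2+\frac\mu a\psi_t^2\Big\}dx.
\]
As $\Pi(n)=\frac12h(\br)n^2+O(|n|^3)$ and \eqref{form} is positive definite, the integral on the left is comparable to $\|U\|^2$. This proves \eqref{L2}.

\smallskip
\noindent{\bf Step 2. The same computation at order $N$.}
For $|\beta|=N$, put $[n_\beta,u_\beta,\psi_\beta]=\pa^\beta[n,u,\psi]$ and $\theta=hn_\beta-\mu\psi_\beta$. Then
\begin{align*}
\pa_tn_\beta+u\cdot\nabla n_\beta+\nabla\cdot(\rho u_\beta)&=f,\\
\pa_tu_\beta+u\cdot\nabla u_\beta+\nabla\theta+\alpha u_\beta&=g,\\
\pa_t\psi_\beta-D\Delta\psi_\beta+b\psi_\beta&=an_\beta,
\end{align*}
where, in terms of commutators,
\begin{align*}
f&=u_\beta\cdot\nabla n-[\pa^\beta,u]\cdot\nabla n-[\pa^\beta,n]\nabla\cdot u,\\
g&=n_\beta\nabla h-[\pa^\beta,u]\cdot\nabla u-[\pa^\beta,h]\nabla n.
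\end{align*}
Applying \eqref{product} with $l=N-1$ to first derivatives of $n$, $u$ and $h$, we find $\|f\|+\|g\|\le C\delta\|\nabla^NU\|$.

Multiply the three equations by $\theta$, $\rho u_\beta$ and $\frac\mu a\pa_t\psi_\beta$, add, and integrate. (As usual, Friedrichs mollifiers justify this in the class \eqref{class}, because the coefficients are Lipschitz.) The terms $\theta\,\nabla\cdot(\rho u_\beta)$ and $\rho u_\beta\cdot\nabla\theta$ cancel. With
\[
E_\beta=\frac12\int\Big\{\rho|u_\beta|^2+hn_\beta^2-2\mu n_\beta\psi_\beta+\frac\mu a\big(b\psi_\beta^2+D|\nabla\psi_\beta|^2\big)\Big\}dx,
\]
we obtain
\begin{multline*}
\frac d{dt}E_\beta+\int\Big\{\alpha\rho|u_\beta|^2+\frac\mu a|\pa_t\psi_\beta|^2\Big\}dx\\
=\int\Big\{\frac12\big(h_t+\nabla\cdot(hu)\big)n_\beta^2-\mu n_\beta\nabla\cdot(\psi_\beta u)+f\theta+\rho g\cdot u_\beta\Big\}dx.
\end{multline*}
The right side is at most $C\delta\|\nabla^NU\|^2$, since $\nabla\psi$ is a component of $U$. Hence $E=\sum_{|\beta|=N}E_\beta$ satisfies $E\sim\|\nabla^NU\|^2$ and
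\begin{equation}\label{top}
\frac d{dt}E+\lambda\cD\le C\delta\|\nabla^NU\|^2,\qquad
\cD:=\|\nabla^Nu\|^2+\|\nabla^N\psi_t\|^2.
\end{equation}

\smallskip
\noindent{\bf Step 3. Dissipation of the density.}
The equation for $\psi$ reads $\hat\psi=(a\hat n-\hat\psi_t)/(b+Dk^2)$. It has two consequences. First,
\begin{equation}\label{elliptic}
\|\nabla^NU\|^2\le C\big(\|\nabla^Nn\|^2+\cD\big).
\end{equation}
Second, the momentum equation in \eqref{lin} becomes
\[
\hat m_t+\Big(P'(\br)-\frac{a\mu\br}{b+Dk^2}\Big)i\xi\hat n
=-\alpha\hat m-\frac{\mu\br}{b+Dk^2}\,i\xi\hat\psi_t+\hat Q,
\]
and the coefficient in parentheses is at least $\alpha\sigma$. Multiply by $\overline{i\xi\hat n}$, and use $\hat n_t=-i\xi\cdot\hat m$ and Young's inequality. For $k>r$ this gives
\[
\pa_t\operatorname{Re}\big(\hat m\cdot\overline{i\xi\hat n}\big)+\frac{\alpha\sigma}2k^2|\hat n|^2
\le C\big(k^2|\hat m|^2+k^2|\hat\psi_t|^2+|\hat Q|^2\big).
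\]
Let
\[
X=\int_{k>r}k^{2N-2}\operatorname{Re}\big(\hat m\cdot\overline{i\xi\hat n}\big)\,d\xi.
\]
By \eqref{nonlin} with $(p,s)=(2,\infty)$, we have $|X|\le C\|\nabla^NU\|^2$ and
\[
\frac d{dt}X+\frac{\alpha\sigma}2\int_{k>r}k^{2N}|\hat n|^2\,d\xi\le C\cD+C\delta^2\|\nabla^NU\|^2.
\]
In view of \eqref{elliptic}, for small $\delta$ this implies
\begin{equation}\label{cross}
\frac d{dt}X+\lambda\|\nabla^NU\|^2\le C\cD+C\int_{k\le r}k^{2N}|\hat n|^2\,d\xi.
\end{equation}
Set $\cE_N=E+\kappa X$, with $\kappa>0$ so small that $\cE_N\sim\|\nabla^NU\|^2$ and that the term $\lambda\cD$ in \eqref{top} absorbs $\kappa C\cD$. Add $\kappa$ times \eqref{cross} to \eqref{top}, and take $\delta$ small compared with $\kappa$. The result is \eqref{damp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Let $\delta\le\delta_0$ be admissible in Lemma \ref{apriori} for both orders $3$ and $N$. As long as $\|U\|_3\le\delta$, the right side of \eqref{damp} is at most $C\|n\|^2\le C\|U_0\|^2$, by \eqref{L2}. Gronwall's inequality and \eqref{L2} then give
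\[
\|U(t)\|_3\le C\|U_0\|_3,\qquad \|U(t)\|_N\le C\|U_0\|_N.
\]
For small $\epsilon$, the first bound improves $\|U\|_3\le\delta$ to $\|U\|_3\le\delta/2$. By continuity, both bounds hold on the whole interval of existence. The second one allows the local theorem to be applied repeatedly with a fixed time step. So the solution is global and satisfies \eqref{bound}.
\end{proof}

\subsection{Decay rates toward the diffusion waves}

\begin{proposition}\label{rates}
Under the assumptions of Theorem \ref{main}\,{\rm(ii)}, with $\epsilon_1$ small, we have for $t\ge0$, $2\le q\le\infty$ and $\frac1p+\frac1q=1$,
\begin{equation}\label{Lq}
\|\tilde\rho\|_{L^q}+\tau\|[\tilde u,\,n-\tilde\rho,\,\psi-\tilde\phi]\|_{L^q}+\tau^2\|m-\br\tilde u\|_{L^q}\le CI_0\tau^{-3/p}.
\end{equation}
\end{proposition}

\begin{proof}
By part (i) and its proof, the solution is global in $H^4$, we have $\|U(t)\|_3\le C\epsilon_1$, and Lemma \ref{apriori} applies with $N=4$. Fix $T<\infty$ and put
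\[
M=\sup_{0\le t\le T}\big\{\tau^{3/2}\|U\|+\tau^{11/2}\|\nabla^4U\|\big\}<\infty,\qquad
A=I_0+\epsilon_1M.
\]
We prove \eqref{Lq} on $[0,T]$ with $A$ in place of $I_0$, and then show that $A\le CI_0$. No constant will depend on $T$ or $\epsilon_1$.

\smallskip
\noindent{\bf Step 1. Low frequencies.}
By \eqref{interp}, $\|\nabla U\|\le CM\tau^{-5/2}$. So \eqref{nonlin} with $(p,s)=(1,2)$ and $l=1,4$ gives
\[
\big(1+(k\tau)^3\big)|\hat Q|\le C\|U\|\big(\|\nabla U\|+\tau^3\|\nabla^4U\|\big)\le C\epsilon_1M\tau^{-5/2}.
\]
Also $\|[n_0,m_0,\psi_0]\|_{L^1}\le CI_0$. Thus \eqref{hyp} holds with $CA$ in place of $A$, and Proposition \ref{low} yields \eqref{point} and \eqref{lowtop}.

\smallskip
\noindent{\bf Step 2. High frequencies.}
By \eqref{damp} and \eqref{lowtop}, $\frac d{dt}\cE_4+\lambda\cE_4\le CA^2\tau^{-11}$. Hence \eqref{ode} and \eqref{nonlin} give
\begin{equation}\label{four}
\|\nabla^4U\|+\|\nabla^4m\|\le CA\tau^{-11/2}.
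\end{equation}
Since $k^{-2}$ belongs to $L^2\cap L^\infty$ on $\{k>r\}$, H\"older's inequality shows that, for $1\le p\le2$,
\begin{equation}\label{high}
\|\hat f\|_{L^p(k>r)}\le C\|k^2\hat f\|_{L^2(k>r)}\le CA\tau^{-11/2},
\qquad f\in\{n,m,\psi,\tilde\rho,\tilde u,\tilde\phi\}.
\end{equation}
For the first three functions the last inequality follows from \eqref{four}. For the other three, the middle term is at most $Ce^{-\sigma r^2t}\|n_0\|_3$.

\smallskip
\noindent{\bf Step 3. Absorption.}
As $7/2>3$, scaling gives $\|\omega^{7/2}\|_{L^p(\R^3)}\le C\tau^{-3/p}$ for $1\le p\le2$. Apply the Hausdorff--Young inequality $\|f\|_{L^q}\le\|\hat f\|_{L^p}$, using \eqref{point} on $\{k\le r\}$ and \eqref{high} on $\{k>r\}$. The left side of \eqref{Lq} is then at most
\[
CA\big(\tau^{-3/p}+\tau^{2-11/2}\big)\le CA\tau^{-3/p}.
\]
For $q=2$ this gives $\|[n,m,\psi]\|\le CA\tau^{-3/2}$. Since $|u|\le C|m|$ and $\|\nabla\psi\|\le C(\|\psi\|+\|\nabla^4\psi\|)$, we conclude from \eqref{four} that
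\[
M\le CA=CI_0+C\epsilon_1M.
\]
Choose $\epsilon_1$ so that $C\epsilon_1\le\frac12$. Then $M\le CI_0$, and so $A\le CI_0$. As $T$ is arbitrary, \eqref{Lq} follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}\,(ii)}
Note that $\tau^{-3/p}=(1+t)^{-\frac32+\frac3{2q}}$. The first estimate in \eqref{error} is part of \eqref{Lq}. The triangle inequality, with $\tilde\phi=\frac ab\tilde\rho$ and $|u|\le C|m|$, gives
\[
\|[n,\psi]\|_{L^q}\le CI_0\tau^{-3/p},\qquad \|u\|_{L^q}\le CI_0\tau^{-1-3/p},
\]
which is \eqref{decay}. Finally, $\br(u-\tilde u)=(m-\br\tilde u)-nu$, and
\[
\|nu\|_{L^q}\le\|n\|_{L^\infty}\|u\|_{L^q}\le CI_0^2\tau^{-4-3/p}.
\]
Together with \eqref{Lq}, this gives the second estimate in \eqref{error}. \qed

\begin{thebibliography}{99}

\bibitem{BHN} S. Bianchini, B. Hanouzet and R. Natalini, Asymptotic behavior of smooth solutions for partially dissipative hyperbolic systems with a convex entropy, {\it Comm. Pure Appl. Math.} 60 (2007), 1559--1622.

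\bibitem{CS} P.-H. Chavanis and C. Sire, Kinetic and hydrodynamic models of chemotactic aggregation, {\it Physica A} 384 (2007), 199--222.

\bibitem{CWW} Q. Chen, H. Wang and G. Wu, On instability and stability of a quasi-linear hyperbolic-parabolic model for vasculogenesis, arXiv:2210.09497.

\bibitem{CD} T. Crin-Barat and R. Danchin, Partially dissipative hyperbolic systems in the critical regularity setting: the multi-dimensional case, {\it J. Math. Pures Appl.} 165 (2022), 1--41.

\bibitem{CHS} T. Crin-Barat, Q. He and L.-Y. Shou, The hyperbolic-parabolic chemotaxis system for vasculogenesis: global dynamics and relaxation limit toward a Keller--Segel model, arXiv:2201.06512.

\bibitem{DS} C. Di Russo and A. Sepe, Existence and asymptotic behavior of solutions to a quasi-linear hyperbolic-parabolic model of vasculogenesis, {\it SIAM J. Math. Anal.} 45 (2013), 748--776.

\bibitem{Gamba} A. Gamba et al., Percolation, morphogenesis, and Burgers dynamics in blood vessels formation, {\it Phys. Rev. Lett.} 90 (2003), 118101.

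\bibitem{GLY} J. Gao, M. Li and Z.-A. Yao, Optimal decay of compressible Navier--Stokes equations with or without potential force, arXiv:2108.02453.

\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, {\it Comm. Math. Phys.} 143 (1992), 599--605.

\bibitem{Kawa} S. Kawashima, {\it Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Doctoral thesis, Kyoto University, 1983.

\bibitem{KGP} R. Kowalczyk, A. Gamba and L. Preziosi, On the stability of homogeneous solutions to some aggregation models, {\it Discrete Contin. Dyn. Syst. Ser. B} 4 (2004), 203--220.

\bibitem{LPW} Q. Liu, H. Peng and Z.-A. Wang, Asymptotic stability of diffusion waves of a quasi-linear hyperbolic-parabolic model for vasculogenesis, {\it SIAM J. Math. Anal.} 54 (2022), 1313--1346; arXiv:2103.11301.

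\bibitem{Majda} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{MZ} C. Mascia and K. Zumbrun, Stability of large-amplitude shock profiles of general relaxation systems, {\it SIAM J. Math. Anal.} 37 (2005), 889--913.

\bibitem{SXZ} L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for partially dissipative hyperbolic systems of balance laws, arXiv:2507.11450.

\bibitem{Taylor} M. E. Taylor, {\it Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.

\bibitem{XX} Z. Xin and J. Xu, Optimal decay for the compressible Navier--Stokes equations without additional smallness assumptions, arXiv:1812.11714.

\bibitem{YY} X. Yang and Z. Yang, Diffusion-wave asymptotics and optimal decay rates of solutions to the damped compressible Euler system in $\R^3$, arXiv:2612.18065.

\end{thebibliography}

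\end{document}
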